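\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\T}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\Nis}{\mathrm{Nis}}

\title{A short proof of the Gersten conjecture for $p$-adic \'etale Tate twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of L\"uders' theorem that the $p$-adic \'etale Tate twists of a smooth scheme in mixed characteristic have Gersten resolutions in the Nisnevich topology. The point is that an automorphism of $\PP^1$ of order prime to $p$ acts trivially on their cohomology for reasons of degree, and that one such automorphism suffices to move supports off a henselian local scheme. The proof needs no projective bundle formula, no generic projections and no norm maps, and it treats finite and infinite residue fields alike.
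\end{abstract}

\section{Introduction}

Let $X$ be a smooth variety over a field. The Gersten conjecture for a cohomology theory says that its cohomology sheaves on $X$ are resolved by their Cousin complexes. This was proved by Quillen \cite{Qu73} for algebraic $K$-theory and by Bloch--Ogus \cite{BO74} for \'etale cohomology with coefficients prime to the characteristic. Gabber's method \cite{Ga94}, applied to logarithmic de Rham--Witt sheaves in \cite{GS88} and put in axiomatic form in \cite{CHK97}, has two steps. A presentation lemma transports a class with supports to a relative projective line, and a computation of the cohomology of that line shows that the class dies when the support is enlarged. Over a discrete valuation ring, the question was studied by Gillet--Levine \cite{GL87} for $K$-theory and by Geisser \cite{Ge04} for motivic cohomology.

Throughout, $A$ is a discrete valuation ring with uniformiser $\pi$. Its fraction field $K$ has characteristic zero, its residue field $k$ is perfect of characteristic $p>0$, and $S=\Spec A$. We write $\T_r(n)$ for the $p$-adic \'etale Tate twists of Schneider \cite{Sch94} and Sato \cite{Sa07}. The aim of this article is to simplify the proof of the following theorem of L\"uders \cite[Thm.~4.3]{Lu24}.

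\begin{theorem}[Thm.~\ref{thm_main}]\label{thm_intro}
Let $X$ be a smooth $S$-scheme of dimension $d$, and let $\epsilon\colon X_\et\to X_\Nis$ be the change of topology. For all $n\geq0$, $r\geq1$ and $q\in\ZZ$, the sequence
\begin{multline*}
0\to R^q\epsilon_*\T_r(n)\to\bigoplus_{x\in X^{(0)}}i_{x*}H^q_x(X,\T_r(n))\to\bigoplus_{x\in X^{(1)}}i_{x*}H^{q+1}_x(X,\T_r(n))\to\\
\dots\to\bigoplus_{x\in X^{(d)}}i_{x*}H^{q+d}_x(X,\T_r(n))\to0
\end{multline*}
of sheaves on $X_\Nis$ is exact.
\end{theorem}

In \cite{Lu24} the ring $A$ is henselian, a hypothesis we shall not need. The proof given there follows Gabber's method. It uses the presentation lemma of Schmidt--Strunk \cite{SS18}, Sato's projective bundle formula \cite[Thm.~4.1]{Sa13}, the Bloch--Ogus theorem on the generic fiber, and a norm argument when $k$ is finite. Bouis--Kundu \cite[Cor.~2.2]{BoKu} have since deduced a presentation lemma over any base from those of Gabber and Hogadi--Kulkarni \cite{HK20} over fields. This makes the norm argument unnecessary, but the resulting proof still rests on those two lemmas and on the projective bundle formula. For related results on semistable families see Sakagaito \cite{Sak24}.

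We replace both steps of the method by short direct arguments.
\begin{enumerate}
\item We do not compute the cohomology of $\T_r(n)$ on $\PP^1$. We only show that one automorphism $\sigma$, of order prime to $p$ and with $\sigma(0)=1$, acts trivially on it (Proposition~\ref{prop_sigma}). The non-invariant summand of the direct image lies in degrees $\leq n+1$ by proper base change, and in degrees $\geq n+2$ by the defining triangle of $\T_r(n)$, so it is zero.
\item For a henselian local scheme, Weierstrass preparation gives all the geometry that is needed (Lemma~\ref{lem_weierstrass}). It presents the scheme as the henselisation of a projective line at $0$, with the support finite over the base and concentrated near $0$. Then $\sigma$ moves the support off the local scheme.
\end{enumerate}
Apart from the definition of $\T_r(n)$, basic \'etale cohomology and the basic theory of henselian rings, the inputs are the three classical facts \textbf{F1}--\textbf{F3} in Section~\ref{sec_twists}. No result of \cite{Lu24} is assumed.

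Several parts of the argument are borrowed. Section~\ref{sec_reductions} is the formalism of Bloch--Ogus, and the passage to $\PP^1$ by excision is Gabber's idea. Supports containing the special fiber are handled as in \cite[Proof of Thm.~4.3, Prop.~4.4]{Lu24}. Weierstrass preparation enters the Gersten conjecture already in Quillen's treatment of power series rings \cite[\S7, Thm.~5.13]{Qu73}; for its henselian form see \cite{MB}. In Lemma~\ref{lem_weierstrass} the change of coordinates is Nagata's, and the steps giving finiteness and a closed immersion also occur in \cite[Proof of Cor.~2.2]{BoKu}; over a field, compare \cite[\S4.1]{Hur}. Degree arguments of the kind in (i) are used by Sato \cite{Sa07} to prove uniqueness statements for Tate twists. Our contribution is the direct proof of (i) and its combination with (ii).

\section{$p$-adic \'etale Tate twists}\label{sec_twists}

Theorem~\ref{thm_intro} is local, so we take smooth and \'etale morphisms to be of finite type. All cohomology is \'etale cohomology. Fix $n\geq 0$ and $r\geq1$. For any smooth $S$-scheme $X$ we denote the inclusions of the two fibers by
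\[X_K\xrightarrow{\ j\ }X\xleftarrow{\ i\ }Y,\]
and we put $\mu=\mu_{p^r}^{\otimes n}$ on $X_K$ and $\nu=W_r\Omega^{n-1}_{Y,\log}$ on $Y$. Thus $\nu=0$ if $n=0$.

We recall the definition from \cite[\S1.3, Def.~4.2.4]{Sa07}. Kato's residue map gives a homomorphism $\rho\colon R^nj_*\mu\to i_*\nu$ which commutes with pullback along \'etale $S$-morphisms. For $n\geq1$ and local units $u_1,\dots,u_{n-1}$ on $X$ it satisfies
\begin{equation}\label{eq_residue}
\rho\{\pi,u_1,\dots,u_{n-1}\}=\pm\, d\log[\bar u_1]\wedge\dots\wedge d\log[\bar u_{n-1}].
\end{equation}
These forms generate $\nu$ \'etale locally, so $\rho$ is surjective. The object $\T=\T_r(n)_X$ of $D^b(X_\et,\ZZ/p^r)$ is defined by a distinguished triangle
\begin{equation}\label{eq_triangle}
i_*\nu[-n-1]\to\T\xrightarrow{\ t'\ }\tau_{\leq n}Rj_*\mu\xrightarrow{\ \rho\ }i_*\nu[-n],
\end{equation}
and the pair $(\T,t')$ is unique up to unique isomorphism. By uniqueness, an \'etale $S$-morphism $\varphi\colon X'\to X$ gives an identification $\varphi^*\T_r(n)_X=\T_r(n)_{X'}$, compatibly with composition. This applies in particular to $S$-automorphisms. On a localisation, a henselisation or a fiber of a smooth $S$-scheme, $\T$ denotes the pullback.

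We shall use the following facts.
\begin{enumerate}
\item[\textbf{F1}] Let $\kappa$ be a field of characteristic $p$. A sheaf of $\ZZ/p^r$-modules on $\Spec\kappa$ has no cohomology in degrees $>1$. If $\kappa$ is algebraically closed, the same holds on $\PP^1_\kappa$ \cite[Exp.~X, Thm.~5.1, Cor.~5.2]{SGA4}.
\item[\textbf{F2}] For $Y$ smooth over $k$, $m\geq 0$ and $r\geq2$, there is a natural exact sequence of \'etale sheaves
\[0\to\Omega^m_{Y,\log}\to W_r\Omega^m_{Y,\log}\to W_{r-1}\Omega^m_{Y,\log}\to0,\]
where $\Omega^m_{Y,\log}=W_1\Omega^m_{Y,\log}\subset\Omega^m_{Y/k}$ \cite[\S1.4, Lemme~3]{CSS83}.
\item[\textbf{F3}] For a field $\kappa$ of characteristic $p$, the group $H^0(\Spec\kappa,W_r\Omega^m_{\log})$ is generated by the forms $d\log[a_1]\wedge\dots\wedge d\log[a_m]$ with $a_1,\dots,a_m\in\kappa^\times$ \cite[Thm.~2.1, Cor.~2.8]{BK86}.
\end{enumerate}

\begin{lemma}\label{lem_degrees}
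\begin{enumerate}
\item We have $j^*\T=\mu$, and $\T$ lies in degrees $[0,n]$.
\item We have $R^qi^!\T=0$ for $q\leq n$. There is an isomorphism $R^{n+1}i^!\T\cong\nu$, compatible with \'etale $S$-morphisms, under which the boundary map $i^*R^nj_*\mu\to R^{n+1}i^!\T$ becomes $\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq_triangle}, the map $\cH^q(\T)\to R^qj_*\mu$ is bijective for $q<n$ and injective with image $\ker\rho$ for $q=n$. Since $\rho$ is surjective, $\cH^q(\T)=0$ for $q>n$. This gives (i). For (ii), insert these statements into the long exact sequence of the localisation triangle $i_*Ri^!\T\to\T\to Rj_*\mu$.
\end{proof}

\subsection{An automorphism of the projective line}

Define an automorphism $\sigma$ of $\PP^1_\ZZ$ by
\[\sigma(t)=1-t\quad\text{if }p\neq2,\qquad\qquad\sigma(t)=\frac1{1-t}\quad\text{if }p=2.\]
Its order $\ell$ is $2$ in the first case and $3$ in the second. In both cases $\ell$ is prime to $p$ and $\sigma(0)=1$.

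\begin{proposition}\label{prop_sigma}
Let $V$ be a smooth $S$-scheme and $f\colon\PP^1_V\to V$ the projection. Then $\sigma^*$ is the identity of $Rf_*\T$ in $D(V_\et,\ZZ/p^r)$.
\end{proposition}
\begin{proof}
The endomorphism $e=1-\ell^{-1}\sum_{a=0}^{\ell-1}(\sigma^*)^a$ of $Rf_*\T$ is idempotent. Idempotents split in a triangulated category with countable direct sums \cite[Prop.~3.2]{BN93}, so $e$ is the projection onto a direct summand $N$. Since $\sigma^*-1=(\sigma^*-1)e$, it suffices to show that $N=0$.

Let $\bar v$ be an algebraically closed geometric point of $V$. By proper base change,
\[\cH^q(N)_{\bar v}=e\,H^q(\PP^1_{\bar v},\T).\]
If $\bar v$ has characteristic zero, the only non-zero groups $H^q(\PP^1_{\bar v},\mu)$ are $H^0=\mu_{p^r}^{\otimes n}$ and $H^2=\Pic(\PP^1_{\bar v})\otimes\mu_{p^r}^{\otimes(n-1)}$, and $\sigma$ acts trivially on both. Hence $j^*N=0$, and so $N=i_*Ri^!N$. If $\bar v$ has characteristic $p$, then $H^q(\PP^1_{\bar v},\T)=0$ for $q>n+1$ by \textbf{F1} and Lemma~\ref{lem_degrees}(i). Hence $N$ lies in degrees $\leq n+1$.

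On the other hand, $Ri^!N$ is the summand of $Ri^!Rf_*\T=Rf_*Ri^!\T$ defined by $e$, where we also write $f$ for the projection $P:=\PP^1_{V_k}\to V_k$. By Lemma~\ref{lem_degrees}(ii), the cohomology of $Rf_*Ri^!\T$ is zero in degrees $\leq n$ and is $f_*\nu$ in degree $n+1$. It remains to see that $e$ kills $f_*\nu$, and we may assume that $n\geq1$. The decomposition
\[\Omega^{n-1}_{P/k}\cong f^*\Omega^{n-1}_{V_k/k}\oplus\bigl(f^*\Omega^{n-2}_{V_k/k}\otimes\cO(-2)\bigr)\]
shows that every section of $f_*\Omega^{n-1}_{P/k}$ is pulled back from the base, hence fixed by $\sigma$. So $e$ kills the subsheaf $f_*\Omega^{n-1}_{P,\log}$. As $f_*$ is left exact and $e^2=e$, it follows from \textbf{F2} by induction on $r$ that $e$ kills $f_*W_r\Omega^{n-1}_{P,\log}=f_*\nu$.
\end{proof}

\section{Reduction to henselian local schemes}\label{sec_reductions}

We recall how the complex in Theorem~\ref{thm_intro} is built. Let $X$ be a smooth $S$-scheme of dimension $d$.

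\begin{definition}
Let $W$ be an \'etale $X$-scheme or the henselisation of one at a point. For $c\geq0$ and $w\in W$ put
\[H^q_{Z^c}(W,\T)=\varinjlim_Z H^q_Z(W,\T),\qquad H^q_w(W,\T)=H^q_{\{w\}}(\Spec\cO_{W,w},\T),\]
where $Z$ runs through the closed subsets of $W$ of codimension $\geq c$. Let $\cH^q_{Z^c}$ be the sheaf on $X_\Nis$ associated with $W\mapsto H^q_{Z^c}(W,\T)$. The term $\bigoplus_{x\in X^{(c)}}i_{x*}H^q_x(X,\T)$ of the Cousin complex is the sheaf
\[\cH^q_{Z^c/Z^{c+1}}\colon\ W\mapsto\bigoplus_{w\in W^{(c)}}H^q_w(W,\T),\]
where $W^{(c)}$ is the set of points of codimension $c$.
\end{definition}

Localisation and excision give long exact sequences \cite[\S\S1.1--1.2]{CHK97}
\begin{equation}\label{eq_coniveau}
\dots\to\cH^q_{Z^{c+1}}\to\cH^q_{Z^c}\to\cH^q_{Z^c/Z^{c+1}}\to\cH^{q+1}_{Z^{c+1}}\to\cdots.
\end{equation}
The differentials of the Cousin complex are the composites $\cH^q_{Z^c/Z^{c+1}}\to\cH^{q+1}_{Z^{c+1}}\to\cH^{q+1}_{Z^{c+1}/Z^{c+2}}$.

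\begin{proposition}\label{prop_reduction}
Suppose that for every henselisation $U$ of a smooth $S$-scheme at a point, the map
\begin{equation}\label{eq_star}
H^q_{Z^{c+1}}(U,\T)\to H^q_{Z^c}(U,\T)\tag{$*$}
\end{equation}
vanishes for all $c\geq0$ and all $q$. Then Theorem~\ref{thm_intro} holds.
\end{proposition}
\begin{proof}
A closed subset of $U$ of codimension $\geq c$ comes from a closed subset of codimension $\geq c$ of some Nisnevich neighbourhood, and \'etale cohomology commutes with the limit over these neighbourhoods. So the stalks of $\cH^q_{Z^{c+1}}\to\cH^q_{Z^c}$ are maps of the form \eqref{eq_star}. Therefore \eqref{eq_coniveau} breaks into short exact sequences
\[0\to\cH^{q+c}_{Z^c}\to\cH^{q+c}_{Z^c/Z^{c+1}}\to\cH^{q+c+1}_{Z^{c+1}}\to0.\]
Splice them for $0\leq c\leq d$, and note that $\cH^q_{Z^0}=R^q\epsilon_*\T$ and $\cH^*_{Z^{d+1}}=0$.
\end{proof}

\section{Proof of the main theorem}

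Let $X$ be a smooth $S$-scheme and $x\in X$ a point. Its image $s\in S$ may be either the closed or the generic point. Put $R=\cO^h_{X,x}$ and $U=\Spec R$. The fiber $U_s$ is regular and local, hence irreducible. It is $U$ if $s$ is generic and the divisor $\{\pi=0\}$ if $s$ is closed.

\begin{lemma}\label{lem_weierstrass}
Let $Z\subset U$ be a non-empty closed subscheme which does not contain $U_s$. There are a smooth $S$-scheme $V$ and a point $v\in V$ with the following properties, where $B=\cO^h_{V,v}$.
\begin{enumerate}
\item The pointed $S$-schemes $(X,x)$ and $(\Aff^1_V,(v,0))$ have a common Nisnevich neighbourhood. This identifies $U$ with the henselisation of $\PP^1_B$ at the origin $o$ of its closed fiber.
\item The resulting map $g\colon U\to\PP^1_B$ embeds $Z$ as a closed subscheme which is finite over $B$ and meets the closed fiber only in $o$. Moreover $g^{-1}(Z)=Z$.
\end{enumerate}
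\end{lemma}
\begin{proof}
After replacing $X$ by a Nisnevich neighbourhood of $x$, we may assume that $Z$ comes from a closed subscheme $Z_0\subset X$. The ideal of $Z_0$ induces a non-zero proper ideal of the regular local ring $D=\cO_{X_s,x}$. Choose $h\neq0$ in this ideal and put $m=\dim D\geq1$.

There is a regular system of parameters $t_1,\dots,t_m$ of $D$ with $h\notin(t_1,\dots,t_{m-1})$. This is clear for $m=1$. For $m\geq2$ start with any system. The elements $t_1+t_2^a$ with $a\geq1$ generate pairwise distinct primes of height one, because a prime containing two of them contains $t_2$ and $t_1$. So one of these elements does not divide $h$. Take it as the new $t_1$ and apply induction to $D/(t_1)$.

Since $\kappa(s)$ is perfect, $\kappa(x)/\kappa(s)$ has a separating transcendence basis $u_1,\dots,u_b$. Shrink $X$ and lift $u_1,\dots,u_b,t_1,\dots,t_m$ to functions on $X$. Their differentials span $\Omega^1_{X/S}\otimes\kappa(x)$, which has dimension $b+m$. Thus, with $\psi=(u_1,\dots,u_b,t_1,\dots,t_{m-1})$ and $V_0=\Aff_S^{b+m-1}$, the morphism
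\[(\psi,t_m)\colon X\to\Aff^1_{V_0}\]
is \'etale after shrinking $X$ again. It sends $x$ to the origin above $\psi(x)$, so $\kappa(x)/\kappa(\psi(x))$ is finite and separable. Choose an \'etale map $V\to V_0$ and a point $v$ above $\psi(x)$ realising this extension. Then $X\times_{V_0}V$, with the diagonal $\kappa(x)$-point, is the neighbourhood required in (i).

Write $Z=\Spec C$. The ring $C/\fm_BC$ is a quotient of $D/(t_1,\dots,t_{m-1},h)$, which is artinian. So $C$ is the henselisation of the local ring $C_0$ of the finite type $B$-scheme $Z_0\times_{V_0}\Spec B$ at an isolated point of its closed fiber. Over a henselian local ring, such a local ring is finite \cite[Thm.~18.5.11]{EGA4}. Hence $C_0$ is already henselian, and $C=C_0$ is finite over $B$.

Put $t=t_m$. As an artinian quotient of $R/\fm_BR=\kappa(v)[t]^h_{(t)}$, the ring $C/\fm_BC$ equals $\kappa(v)[t]/(t^a)$ for some $a$. By Nakayama's lemma $B[t]\to C$ is surjective. So $Z$ is a closed subscheme of $\Aff^1_B$ meeting the closed fiber only in $o$. It is closed in $\PP^1_B$ because it is finite over $B$. Finally, $g^{-1}(Z)$ is the henselisation of $Z$ at $o$, which is $Z$ itself.
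\end{proof}

\begin{proposition}\label{prop_effacement}
Let $c\geq0$, and let $Z\subset U$ be a closed subset of codimension $\geq c+1$ which does not contain $U_s$. Then $Z$ lies in a closed subset $Z'\subset U$ of codimension $\geq c$ such that
\[H^q_Z(U,\T)\to H^q_{Z'}(U,\T)\]
vanishes for all $q$.
\end{proposition}
\begin{proof}
We may assume that $Z\neq\emptyset$ and apply Lemma~\ref{lem_weierstrass}. On $\PP^1_B$, let $\T$ be the pullback of $\T_r(n)_{\PP^1_V}$. By part (i) of the lemma, $g^*\T$ is the complex $\T$ on $U$.

Let $F\subset\Spec B$ be the image of $Z$. It is closed and has the same dimension as $Z$. The local rings $B$ and $R$ are regular and $\dim B=\dim R-1$, so $F$ has codimension $\geq c$. Since $B\to R$ is flat, so does $Z':=g^{-1}(\PP^1_F)\supset Z$.

The point $\sigma(o)$ is the point $1$ of the closed fiber, which is not in $Z$. The closed subset $g^{-1}(\sigma^{-1}Z)$ of the local scheme $U$ therefore misses the closed point, and so it is empty. Consider the diagram
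\[\xymatrix{
H^q_Z(\PP^1_B,\T)\ar[r]^-{\sigma^*}\ar[d]_{g^*}^{\cong}&H^q_{\sigma^{-1}Z}(\PP^1_B,\T)\ar[r]\ar[d]_{g^*}&H^q_{\PP^1_F}(\PP^1_B,\T)\ar[d]_{g^*}\\
H^q_Z(U,\T)&H^q_\emptyset(U,\T)=0\ar[r]&H^q_{Z'}(U,\T),
}\]
in which the unlabelled arrows enlarge the support and the square commutes. The left vertical arrow is bijective by excision: $g$ is a limit of \'etale maps, so $g^*$ commutes with forming local cohomology sheaves along $Z$, and $g^{-1}(Z)=Z$.

By Proposition~\ref{prop_sigma}, pulled back to $\Spec B$, the automorphism $\sigma$ acts trivially on
\[H^q_{\PP^1_F}(\PP^1_B,\T)=H^q_F(\Spec B,Rf_*\T).\]
So the composite of the top row is simply the map that enlarges the support from $Z$ to $\PP^1_F$. By the square, $g^*$ kills its image. As the left vertical arrow is surjective, $H^q_Z(U,\T)\to H^q_{Z'}(U,\T)$ is zero.
\end{proof}

\begin{theorem}\label{thm_main}
The map \eqref{eq_star} vanishes for all $c\geq0$ and all $q$. Consequently, the sequence in Theorem~\ref{thm_intro} is exact.
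\end{theorem}
\begin{proof}
If $c\geq1$ or if $s$ is the generic point, then no closed subset of codimension $\geq c+1$ contains $U_s$, and Proposition~\ref{prop_effacement} gives the vanishing.

Let $c=0$ and let $s$ be the closed point. We must show that a class $\alpha\in H^q(U,\T)$ which vanishes at the generic point of $U$ is zero. Since $U$ is henselian local, $H^q(U,\T)=H^q(\Spec\kappa(x),\T)$. This group is zero for $q>n+1$ by \textbf{F1} and Lemma~\ref{lem_degrees}(i). For $q\leq n+1$, Proposition~\ref{prop_dvr} below shows that $\alpha$ vanishes on the local ring of $U$ at the generic point $\eta$ of $U_s$, and hence on an open neighbourhood $U\setminus Z$ of $\eta$. Thus $\alpha$ comes from $H^q_Z(U,\T)$, where $Z$ does not contain $U_s$. Proposition~\ref{prop_effacement} with $c=0$ gives $\alpha=0$.

The second assertion follows from Proposition~\ref{prop_reduction}.
\end{proof}

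\begin{proposition}\label{prop_dvr}
Suppose that $s$ is the closed point. Let $\cO$ be the discrete valuation ring $R_{(\pi)}$, with closed point $\eta$ and fraction field $L$. Then $H^q(\cO,\T)\to H^q(L,\mu)$ is injective for $q\leq n+1$.
\end{proposition}
\begin{proof}
Consider the exact sequence
\[H^{q-1}(L,\mu)\xrightarrow{\ \partial\ }H^q_\eta(\cO,\T)\to H^q(\cO,\T)\to H^q(L,\mu).\]
Since $\Spec\cO$ is a limit of affine \'etale $X$-schemes, Lemma~\ref{lem_degrees}(ii) applies to it. It shows that $H^q_\eta(\cO,\T)=0$ for $q\leq n$, and that $H^{n+1}_\eta(\cO,\T)=H^0(\eta,\nu)$ with $\partial$ induced by $\rho$. Every element of $\kappa(\eta)^\times$ lifts to a unit of $\cO$. By \eqref{eq_residue} and \textbf{F3}, the map $\partial$ is therefore surjective for $q=n+1$ as well.
\end{proof}

\end{document}
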